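# Always Valid Inference at Oracle Speed: Instance-Optimal Allocation across Many A/B Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform running many A/B tests must allocate traffic and report discoveries without knowing how many effects are real or how large they are. We show that, to first order, this ignorance costs nothing. For Gaussian data we give a procedure that controls the false discovery rate at a fixed level at every stopping time. For every vector of bounded effects, it makes $1-o(1)$ times as many true discoveries as the best procedure that is told the effects up to relabeling. We require only that this oracle can make more than polylogarithmically many discoveries, and that it receives no credit for effects that the entire budget could barely detect. When effects are rare, a single procedure based on the mixture sequential probability ratio test matches the oracle at all sample sizes simultaneously, while controlling the family-wise error rate. The proofs reduce the oracle to an optimal stopping problem for one experiment, and show that a vanishing fraction of the traffic suffices to learn that problem.

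## 1. Introduction

This paper concerns a platform that runs many A/B tests on a shared supply of visitors. The platform decides which test receives the next observation and which tests are reported as significant. Its users watch the reports and stop when they please.

Johari, Pekelis and Walsh (2015) showed how always valid p-values keep such reports trustworthy. They also sought efficiency when neither the effect nor the user's patience is known. For a single test, they proved that the mixture sequential probability ratio test (mSPRT) is efficient to first order as the level $\alpha$ tends to zero. They ended by asking which allocation of traffic reaches significance fastest.

The limit $\alpha\to0$ hides much of this question, because in that limit almost every observation serves to confirm an effect that is already evident. With many tests and a level such as $0.05$, much of the budget goes to search. The best moment to abandon a test then depends on the whole collection of effects. With a known prior this is an optimal stopping problem (Schmit, Shah and Johari 2019). Without one, the available guarantees lose constant or logarithmic factors.

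We therefore ask: *at a fixed error level, can a platform that knows nothing about the effects discover them as fast as one that knows everything except which test has which effect?* We show that it can. Our contributions are the following.

1. *The oracle's frontier.* The oracle may allocate observations in any adaptive way. We prove that it does essentially no better than applying one stopping rule to every test separately (Theorem 1). This holds for arbitrary sparsity and arbitrarily many scales of effect size, even if the oracle need only succeed with very small probability.

2. *Instance optimality with constant one.* Given a budget $N$ and a level $\alpha$, one procedure controls the false discovery rate (FDR) and attains that frontier for every vector of effects (Theorem 2). The losses in sample size, level and number of discoveries all vanish. No prior or model for the effects is assumed.

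3. *One procedure for all users.* When effects are rare, neither $N$ nor $\alpha$ need be declared. One allocation policy, reporting the tests whose mSPRT has crossed a Bonferroni threshold, keeps pace with the oracle at all times (Theorem 3). It does so even if half of the oracle's discoveries may be false.

The bounds are finite-sample, but their content is first-order. They apply once the number of attainable discoveries exceeds a fixed power of a logarithm. That power is large, and we have not tried to reduce it.

Section 2 reviews related work and Section 3 sets up the model. Sections 4, 5 and 6 present the three results, and Section 7 concludes. The proofs are in the appendices.

## 2. Related work

### 2.1 Sequential multiple testing

Song and Fellouris (2019), He and Bartroff (2021) and Liu and Song (2026) obtain sharp expected sample sizes as the error probabilities vanish, with all streams stopped together. Malloy and Nowak (2014) study the adaptive recovery of sparse signals that share one distribution. Wang and Sun (2017) and Roy, De and Bhandari (2023) develop sequential versions of the local FDR rules of Sun and Cai (2007) in a two-groups model.

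Schmit et al. (2019) minimize the time per discovery for an infinite supply of experiments with a known prior. They list the unknown prior as a direction for further work.

### 2.2 Bandit algorithms

Jamieson and Jain (2018) combine adaptive allocation with anytime FDR control. Xu, Wang and Ramdas (2021) and Lin, Ma, Ren and Wei (2026) develop this approach with e-processes. Their sample complexity bounds concern finding all or nearly all effects.

The closest work is Katz-Samuels and Jamieson (2020), who give nearly matching bounds on the time to $k$ discoveries. Their results cover small $k$ and composite nulls, which ours do not. For large $k$ and Gaussian point nulls, we remove both the logarithmic and the constant factors.

Our benchmark is the random relabeling model of Simchowitz, Jamieson and Recht (2017). For best-arm identification, the optimum over relabelings was recently determined up to constant factors by Aronow, Kallus and Lopatto (2026) and Yao, Zhao and Zhou (2026).

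### 2.3 Compound decisions

The aim of competing with an oracle that knows the empirical distribution of the parameters is due to Robbins (1951). For fixed samples, permutation-invariant and separable rules are compared by Hannan and Robbins (1955), Greenshtein and Ritov (2009), Han and Niles-Weed (2024) and Liang and Han (2025). Theorem 1 is a comparison of this kind in which the rule also chooses the data. Adusumilli, Gu and Tao (2026) study empirical Bayes methods for data from adaptive experiments.

Several of our tools are classical:

- pricing a shared budget (Gittins 1979, Whittle 1988);
- monotonicity of maximizers on a lattice (Topkis 1978);
- inverse probability weighting (Horvitz and Thompson 1952);
- estimating the number of nulls (Storey, Taylor and Siegmund 2004).

Our pilot study spreads its budget over sampling depths, as Hyperband does (Li et al. 2018).

## 3. Preliminaries

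There are $m$ independent streams. Stream $i$ produces independent $N(\theta_i,1)$ observations, and its null hypothesis is $\theta_i=0$. A normal A/B test with known variance takes this form after differencing and scaling pairs of outcomes. Statements about efficiency assume $|\theta_i|\le1$. Statements about validity hold for all $\theta\in\mathbb R^m$.

**Procedures.** At each step a procedure chooses a stream, using past data and its own randomization, and takes one observation from it. After $t$ observations it displays a set $D_t$ of discoveries. The false discovery proportion $\mathrm{FDP}(D_t)$ is the fraction of $D_t$ that is null, or zero if $D_t$ is empty. The FDR at a stopping time is the expected FDP at that time (Benjamini and Hochberg 1995).

**Conventions.** Throughout, $\ell$ exceeds a sufficiently large absolute constant, the number of streams $m$ and the budget $N$ are at most $e^\ell$, and
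$$\gamma=\ell^{-2}.$$
One may think of $\ell=\log(mN)$. Constants in $O(\cdot)$ are absolute.

**The oracle.** An *oracle* is any procedure that may depend on $\theta$, run after the streams have been relabeled uniformly at random. It need not be valid at any other $\theta$. Given $\Delta\ge0$, call stream $i$ *substantial* if $|\theta_i|>\Delta$ and *negligible* otherwise.

**Definition 1.** $K_\ell(\theta;N,\alpha,\Delta)$ is the largest $k$ for which some oracle achieves the following with probability at least $e^{-\ell}$. After at most $N$ observations, it outputs a set that contains at least $k$ substantial streams, and in which the proportion of negligible streams is at most $\alpha$.

The definition also covers competitors that control errors only in expectation. Suppose one finds $k$ substantial streams with probability $1-\beta$, and its expected proportion of negligible streams is $\alpha'$. By Markov's inequality, it meets the definition with $\alpha=\alpha'/(1-\beta-e^{-\ell})$.

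Some resolution $\Delta$ is unavoidable in general. If all effects equal $s\ne0$ and $Ns^2$ is tiny, the oracle rejects everything without error. A valid procedure cannot tell this instance from the global null. We use $\Delta=\ell^{11}/\sqrt N$ in Theorem 2 and $\Delta=0$ in Theorem 3.

**The mSPRT.** For one stream with partial sums $S_n$, the mixture likelihood ratio for a standard normal mixing distribution (Robbins 1970) is
$$\Lambda_n=(1+n)^{-1/2}\exp\{S_n^2/(2+2n)\}.$$
The stream *crosses* at time $\rho=\inf\{n:\Lambda_n\ge e^{20\ell}\}$. By Ville's inequality, a null stream ever crosses with probability at most $e^{-20\ell}$.

**One-stream rules.** A *rule* $\pi=(\tau,\delta)$ consists of a stopping time $0\le\tau\le\rho$ for one stream and a decision $\delta\in\{0,1\}$ made at $\tau$. Both may be randomized, and $\delta=1$ means rejection. The rule has *depth* $d$ if $\tau\le d$. For a stream with mean $\mu$, write
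$$t_\mu(\pi)=\mathbb E_\mu\tau,\qquad r_\mu(\pi)=\mathbb P_\mu(\delta=1).$$
If the rule is applied to every stream, the expected number of observations and the expected number of rejections in a set $A$ are
$$T(\pi)=\sum_i t_{\theta_i}(\pi),\qquad R_A(\pi)=\sum_{i\in A}r_{\theta_i}(\pi).$$
To *thin* a rule by a factor $p$ is to use it with probability $p$, and otherwise to set $\tau=\delta=0$.

## 4. The oracle's frontier

Our first result says that the oracle gains almost nothing from coordinating the streams. Let $G$ denote the set of substantial streams.

**Theorem 1.** *Let $k,N\ge\ell^{32}$, $f\le k$ and $0\le\Delta\le\ell^{11}/\sqrt N$. Suppose that, with probability at least $e^{-4\ell}$, some oracle uses at most $N$ observations and outputs a set with at least $k$ substantial and at most $f$ negligible streams. Then there is a rule $\pi$ of depth $N/\ell^{28}$ with*
$$R_G(\pi)\ge(1-O(\gamma))k,\qquad R_{G^c}(\pi)\le f+O(\gamma)k,\qquad T(\pi)\le(1+O(\gamma))N .$$

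Conversely, applying such a rule to all streams realizes these three bounds with high probability, by Bernstein's inequality. So the oracle's frontier is that of a constrained optimal stopping problem for one stream.

The difficulty is that relabeling makes the effects dependent. By measuring one effect precisely, the oracle learns which values remain. We round the effects into bins, and then replace the permutation by independent bin labels. The cost of rounding grows with the information the oracle collects about nonzero effects. If that information is large, we convert it into discoveries directly.

For illustration, suppose $m_1\ll m$ effects equal a small $\mu$ and the rest are zero. The approximations of Wald (1945) for the one-stream problem give about $m_1(1-e^{-N\mu^2/2m})$ discoveries. Equal allocation needs about $2m\mu^{-2}\log(m/m_1)$ observations to find a fixed fraction of the effects.

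## 5. Attaining the frontier

### 5.1 The pilot

The pilot estimates the performance of all rules at once. It has a budget $P$ with $\ell^{26}\le P\le e^\ell$. Let $\bar n$ be the largest power of two not exceeding $P/\ell^{12}$.

Independently for each stream, draw a depth $n_i\in\{0,1,2,4,\dots,\bar n\}$ with
$$\mathbb P(n_i\ge n)=p(n):=\min\{1,\,P/(4\ell mn)\},\qquad n=1,2,4,\dots,\bar n .$$
Abort if $\sum_i n_i>P$. Otherwise take $n_i$ observations from stream $i$.

Think of these as the start of a pilot path of length $\bar n$. Let $\sigma_i$ be the first power of two $n$ at which that path has $|S_n|\ge20\ell^{7/2}\sqrt n$. Let $\hat\theta_i$ be the sample mean at time $\sigma_i$, with its absolute value rounded down to an integer power of $1+\ell^{-3}/4$. If there is no such $n$, put $\sigma_i=\bar n$ and $\hat\theta_i=0$.

With weights $w_i=\mathbf 1\{n_i\ge\sigma_i\}/p(\sigma_i)$, the following are computable from the observed data:
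$$\hat m=\sum_{i:\hat\theta_i=0}w_i,\qquad \hat T(\pi)=\sum_i w_i\,t_{\hat\theta_i}(\pi),\qquad \hat R(\pi)=\sum_{i:\hat\theta_i\ne0}w_i\,r_{\hat\theta_i}(\pi).$$

**Proposition 1.** *Let $A=\{i:\hat\theta_i\neq0\}$. With probability at least $1-e^{-5\ell}$, the pilot does not abort,*
$$\{i:|\theta_i|>\ell^{10}/\sqrt P\}\subset A\subset\{i:\theta_i\ne0\},$$
*and, simultaneously for all rules of depth $P/\ell^{26}$,*
$$\big|\hat m-|A^c|\big|=O(\gamma|A^c|+\ell^{-8}m),\tag{1}$$
$$|\hat T-T|=O(\gamma T+\ell^{-3}mt_0+1),\tag{2}$$
$$|\hat R-R_A|=O(\gamma R_A+\ell^{-4}mr_0+\ell^{15}mt_0/P+1).\tag{3}$$
*The second inclusion and (1) hold for all $\theta\in\mathbb R^m$.*

The pilot can miss whole groups of rare effects. The bounds say that no affordable rule could have found many of those either.

### 5.2 The procedure

Fix $N\ge\ell^{32}$ and $\alpha\in[1/\ell,1/2]$.

1. Run the pilot with $P=N/\ell^2$. If $\hat m\le m/(2\ell)$, display all streams and stop.
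2. Otherwise choose a rule $\pi$ of depth $N/\ell^{28}$ that maximizes $\hat R(\pi)$, to within 1, subject to
$$\hat T(\pi)\le\Big(1+\frac1{4\ell}\Big)N,\qquad \hat m\,r_0(\pi)\le\Big(\alpha-\frac1{2\ell}\Big)\big(\hat R(\pi)+\hat m\,r_0(\pi)\big).$$
3. Apply $\pi$ to every stream, using fresh observations, and let $D$ be the set of rejections. Display $D$ if $|D|\ge\ell^5$ and $\hat m\,r_0(\pi)\le(\alpha-\frac1{3\ell})|D|$.

In all other cases display nothing. This includes stopping if the pilot aborts or if the total number of observations would exceed $(1+1/\ell)N$.

**Theorem 2.** *The procedure takes at most $(1+1/\ell)N$ observations and has the following properties.*

1. *For every $\theta\in\mathbb R^m$, with probability at least $1-e^{-4\ell}$, we have $\mathrm{FDP}(D_t)\le\alpha-1/(4\ell)$ for all $t$. In particular, the FDR is at most $\alpha$ at every stopping time.*
2. *For every $\theta\in[-1,1]^m$ with*
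$$K:=K_\ell\big(\theta;\,N,\ \alpha-1/\ell,\ \ell^{11}/\sqrt N\big)\ge\ell^{32},$$
*the final set contains at least $(1-1/\ell)K$ true discoveries with probability at least $1-e^{-4\ell}$.*

So whatever the oracle can achieve with probability $e^{-\ell}$, the procedure essentially achieves with probability near one.

## 6. One procedure for all users

The procedure above is told $N$ and $\alpha$, and it reports only at the end. Restarting it with doubled budgets removes the need to declare $N$, at the cost of a factor $4+o(1)$ in observations. When effects are rare we can avoid any such loss. Let $m_1$ be the number of nonzero effects, and write $\ell(N)=\ell_*+\log(mN)$.

**Theorem 3.** *For every $\varepsilon\in(0,1)$ and every $\ell_*$ sufficiently large in terms of $\varepsilon$, there is a procedure, depending only on $(m,\varepsilon,\ell_*)$, that never withdraws a discovery and has the following properties.*

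1. *For every $\theta\in\mathbb R^m$, the probability that a null stream is ever displayed is at most $e^{-\ell_*}$.*
2. *Let $\theta\in[-1,1]^m$ and $K(N)=K_{\ell(N)}(\theta;N,\tfrac12,0)$. With probability at least $1-e^{-\ell_*}$,*
$$|D_N|\ge(1-\varepsilon)K(N)$$
*simultaneously for all $N$ such that $m_1\le m/\ell(N)^3$ and $\min\{N,K(N)\}\ge\ell(N)^{33}$.*

The oracle here may be redesigned for each $N$, and it is credited with every nonzero effect. Thus the same dashboard is valid and efficient for every user whose level lies in $[e^{-\ell_*},1/2]$, wherever in this range of $N$ she stops.

**Threads and epochs.** Let $H=\lceil C/\varepsilon\rceil$ for a large absolute constant $C$. Assign the streams independently and uniformly to $H$ groups, each served by one *thread*. In each round, every thread takes one observation. An idle thread discards its observation.

Epoch $j=0,1,2,\dots$ is run by thread $j\bmod H$ during rounds $H^j+1,\dots,H^{j+H}$. It uses fresh data and the parameter $\ell=\ell_j:=\ell(H^{j+H+1})$. The restarts are staggered so that only one thread at a time has recently discarded its work.

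The epoch begins with a pilot on all $m$ streams, with $P=H^j$. The thread idles for the epoch if $P<\ell^{26}$ or if the pilot aborts.

**Allocation within an epoch.** Regard a stopping time $\tau\le\min\{\rho,P/\ell^{26}\}$ as the rule that rejects exactly when the stream has crossed. For integers $s$, set prices $c_s=(1+1/H)^{-s}$ and let
$$\tau_s\ \text{ maximize }\ \hat R(\tau)-c_s\,m\,t_0(\tau).\tag{4}$$
This is a finite-horizon optimal stopping problem, solved by backward induction. We show in Appendix D that $\tau_s$ increases with $s$, and that $\tau_s=0$ at high prices.

Give the streams of the group independent uniform marks. Starting from a price at which $\tau_s=0$, the thread makes one pass for each subsequent $s$ with $c_s\ge e^{-\ell}$. In pass $s$ it visits the streams in order of their marks and continues each from $\tau_{s-1}$ to $\tau_s$. After the last pass it idles. A stream that crosses during a pass is displayed from then on.

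## 7. Conclusion

At a fixed error level and beyond the first polylogarithmically many discoveries, a platform loses nothing to first order by not knowing the effects. Its best allocation is given by a stopping problem for one experiment, and that problem can be learned from a vanishing share of the traffic.

Several questions remain. Our thresholds are far too large for the procedures to be used as stated, and we do not know the smallest possible exponents. When effects are common, we do not know whether one allocation can be efficient for all budgets at once. We have also treated only independent Gaussian streams with point nulls. Binary outcomes, one-sided nulls and shared controls are natural next cases.

## Appendix A. Estimates for one stream

We use Bernstein's inequality in the following form. If $Y$ is a sum of independent variables with values in $[0,h]$, then with probability at least $1-e^{-10\ell}$,
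$$|Y-\mathbb EY|\le\gamma\,\mathbb EY+O(\ell^3h).\tag{5}$$

Let $W_\mu$ be the set of paths with $|S_n-n\mu|\le5\sqrt{\ell n}$ for all $n\le e^\ell$. Let $c(\mu)=\lceil225\ell/\mu^2\rceil$.

**Lemma 1.** *Let $|\mu|,|\mu'|\le2$, and let $\pi$ be a rule of depth $d\le e^\ell$.*

*(a) $\mathbb P_\mu(W_\mu^c)\le e^{-11\ell}$. On $W_\mu$, the stream crosses by time $c(\mu)$ if $c(\mu)\le e^\ell$, and it does not cross by time $\min\{e^\ell,\ell/\mu^2\}$. Also $\tau\mu^2\le226\ell$ on $W_\mu$.*

*(b) If $|\mu-\mu'|\le\ell^{-3}\max\{|\mu|,d^{-1/2}\}$, then $t_{\mu'}=(1+O(\gamma))t_\mu+O(e^{-10\ell})$, and likewise for $r$.*

*(c) $r_\mu\le3r_0+2\mu^2t_0$ and $t_\mu\le O(\ell)\,t_0+e^{-10\ell}$. The first bound holds for all real $\mu$.*

*Proof.* (a) The probability bound is a union bound over Gaussian tails. Crossing at time $n$ requires $S_n^2\ge(1+n)(40\ell+\log(1+n))$. For $1\le n\le e^\ell$, the right side lies between $40\ell n$ and $84\ell n$. On $W_\mu$ we have $|S_n|\ge10\sqrt{\ell n}$ if $n\mu^2\ge225\ell$, and $|S_n|\le6\sqrt{\ell n}$ if $n\mu^2\le\ell$. Finally, $\tau\le\min\{\rho,e^\ell\}$ gives $\tau\le c(\mu)\le226\ell/\mu^2$.

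(b) Let $B=\{\tau\mu^2\le300\ell,\ |S_\tau-\tau\mu|\le6\sqrt{\ell\tau}\}$. We have $\sqrt\tau\,|\mu-\mu'|\le\ell^{-3}\max\{\sqrt\tau|\mu|,1\}$, so by (a), $B$ contains both $W_\mu$ and $W_{\mu'}$. On $B$, the log-likelihood ratio at time $\tau$ is
$$(\mu'-\mu)(S_\tau-\tau\mu)-\tau(\mu'-\mu)^2/2=O(\gamma).$$
Under either law, $B^c$ contributes at most $e^{-10\ell}$ to the expectations.

(c) Let $L_n$ be the likelihood ratio of $\mu$ to $0$, and let $\nu=\inf\{n:L_n\ge e\}$. The function $x-1-\log x$ is nonnegative, and it is at least $(1-2/e)x$ for $x\ge e$. Optional stopping gives
$$\mu^2t_0/2\ \ge\ \mathbb E_0[L_{\tau\wedge\nu}-1-\log L_{\tau\wedge\nu}]\ \ge\ (1-2/e)\,\mathbb P_\mu(\nu\le\tau).$$
Hence $\mathbb P_\mu(\nu\le\tau)\le2\mu^2t_0$. Before time $\nu$ the likelihood ratio is below 3, which proves the first bound. For the second, use (a):
$$t_\mu\le\sum_{n\ge0}\mathbb P_\mu(\tau>n,\nu>n)+\mathbb E_\mu[\tau;\nu\le\tau]\le3t_0+\frac{226\ell}{\mu^2}\,2\mu^2t_0+e^{-10\ell}.\qquad\square$$

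## Appendix B. Proof of Theorem 1

Set
$$N'=\max\{N,\gamma k\},\qquad d=\lceil N'/(\gamma k)\rceil,\qquad M=N'/d,\qquad d^*=226\ell d.$$
Then $\gamma k/2\le M\le\gamma k$ and $d\le2N/\ell^{30}$. It follows that $d^*\le N/\ell^{28}$ and $\Delta^2d\le2\ell^{-8}$. By Lemma 1(a), a negligible stream with mean $\mu$ does not cross by time $d^*$ on $W_\mu$.

Partition $[-1,1]$ into $J=O(\ell^6)$ bins, each entirely negligible or entirely substantial. Choose them so that each bin has a representative $\bar\mu$ with
$$|\mu-\bar\mu|\le\ell^{-5}\max\{|\bar\mu|,d^{-1/2}\}\quad\text{for all $\mu$ in the bin}.\tag{6}$$
A uniform grid for $|\mu|\le d^{-1/2}$ and a geometric grid beyond it will do. The *label* of stream $i$ is its bin, and $\bar\theta_i$ is the representative of that bin.

**Step 1: four statistics.** Say that stream $i$ *closes* when it has been observed $\rho_i\wedge d$ times. Let $\tau_i$ be the smaller of $\rho_i\wedge d$ and the number of observations the oracle takes from it. If the stream closes, put $\delta_i=\mathbf 1\{\rho_i\le d\}$. Otherwise let $\delta_i$ indicate whether the oracle outputs it. Define $x_i\in[0,1]^4$ by
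$$x_{i1}=\delta_i\mathbf 1\{i\in G\},\qquad x_{i2}=\delta_i\mathbf 1\{i\notin G\},\qquad x_{i3}=\frac{\tau_i}d,\qquad x_{i4}=\min\Big\{1,\frac{\tau_i\bar\theta_i^2}{300\ell}\Big\}\mathbf 1\{\bar\theta_i^2d\ge1\}.$$
Let $E$ be the event
$$\sum_i x_{i1}\ge k-M,\qquad\sum_i x_{i2}\le f,\qquad\sum_i x_{i3}\le M,\qquad\max_i\tau_i\bar\theta_i^2\le300\ell .$$

This event occurs whenever the oracle succeeds and each path lies in its set $W_{\theta_i}$. Indeed, at most $M$ streams receive $d$ observations, and no negligible stream crosses by time $d$. The last condition follows from Lemma 1(a) and (6). Thus $\mathbb P(E)\ge e^{-5\ell}$.

**Step 2: rounding.** Under a new law $\mathbb P'$, let the observations of stream $i$ have mean $\bar\theta_i$ until it closes, and mean $\theta_i$ afterwards. Then
$$\frac{d\mathbb P}{d\mathbb P'}=e^{Z-Q/2},\qquad Q=\sum_i\tau_i(\theta_i-\bar\theta_i)^2,$$
where $Z$ is the sum of $(\theta_i-\bar\theta_i)(X-\bar\theta_i)$ over the observations $X$ taken up to closing. Since $\mathbb E'e^{2Z-2Q}=1$, the Cauchy–Schwarz inequality gives $\mathbb P(E)^2\le\mathbb E'[\mathbf 1_Ee^Q]$. On $E$, (6) gives
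$$Q\le\bar Q:=\ell^{-10}M+q\sum_i x_{i4},\qquad q=300\ell^{-9}.$$

**Step 3: independent labels.** Under a third law $\mathbb P''$, draw the labels independently from their empirical distribution. Observations up to closing have mean $\bar\theta_i$, as before. For each bin, list the true effects it contains in an independent uniformly random order, repeated cyclically. When a stream closes, it takes the next value from its bin's list as the mean of its later observations.

Condition on the label counts equaling their true values. The labels and the transcript then have the same law as under $\mathbb P'$. This is because, under $\mathbb P'$, the assignment within a bin affects nothing until a stream closes, and so it can be drawn at that moment.

The conditioning event is the most likely of at most $(m+1)^J$ possible count vectors (Cover and Thomas 2006, Section 11.1). Therefore
$$e^{-10\ell}\le(m+1)^J\,\mathbb E''[\mathbf 1_Ee^{\bar Q}].\tag{7}$$

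**Step 4: factorization.** Under $\mathbb P''$, reveal the label of each stream when it closes. Later observations can then be simulated from revealed labels and external randomness. Let the *state* of a stream consist of its observations up to closing, together with its label once revealed. Given all states and the external randomness, the unrevealed labels are independent, and each has a law that depends only on its own stream's state.

Fix $a\in\mathbb R^4$ with $\|a\|_1\le\gamma$. For one stream in state $h$, let $V(h)$ be the largest conditional expectation of $e^{a\cdot x}$ over all ways to continue, stop and decide. The decision at closing is forced as in Step 1. Backward induction defines $V$, and it is a supermartingale under sampling.

Each observation changes only one state. So $\prod_iV(h_i)$ is a supermartingale under any allocation. At termination it dominates the conditional expectation of $\exp(\sum_i a\cdot x_i)$. Hence
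$$\mathbb E''\exp\Big(\sum_i a\cdot x_i\Big)\le V(\varnothing)^m.$$

A label is revealed only when nothing remains to be decided. So $V(\varnothing)$ is attained by an ordinary rule of depth $d$. For such a rule $\pi$, let $X(\pi)\in\mathbb R^4$ be the expectation of $\sum_ix_i$ when $\pi$ is applied to streams with means $\bar\theta_1,\dots,\bar\theta_m$. From $e^u\le1+u+u^2$ for $u\le 1$, we get $e^{a\cdot x}\le1+\sum_j(a_j+\gamma|a_j|)x_j$ on $[0,1]^4$. Consequently
$$\mathbb E''\exp\Big(\sum_i a\cdot x_i\Big)\le\exp\Big\{\sup_\pi\sum_{j=1}^4(a_j+\gamma|a_j|)X_j(\pi)\Big\}.\tag{8}$$

**Step 5: duality.** Take $a=(\lambda_1,-\lambda_2,-\lambda_3,q)$, where $\lambda_j\ge0$ and $\lambda_1+\lambda_2+\lambda_3=\gamma/2$. On $E$,
$$\bar Q\le\ell^{-10}M+\sum_i a\cdot x_i-\lambda_1(k-M)+\lambda_2f+\lambda_3M .$$
Define
$$g(\pi)=\big((1+\gamma)X_1-k+M,\ \ f-(1-\gamma)X_2,\ \ M-(1-\gamma)X_3\big).$$
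We have $J\log(m+1)=O(\ell^7)$ and $M\ge\ell^{30}/2$. So (7) and (8) imply, for every such $\lambda$,
$$\sup_\pi\{\lambda\cdot g(\pi)+2qX_4(\pi)\}\ge-O(\ell^{-10}M).$$
The set of vectors $X(\pi)$ is bounded, and it is convex because rules can be mixed. The minimax theorem therefore yields a single rule $\pi$ with
$$g_j(\pi)\ge-O\big(\ell^{-8}M+\ell^{-7}X_4(\pi)\big),\qquad j=1,2,3.\tag{9}$$

*Case 1: $X_4\le\ell^2k$.* The right side of (9) is at least $-O(\gamma M)$. Hence
$$X_1\ge(1-O(\gamma))k,\qquad X_2\le f+O(\gamma)k,\qquad dX_3\le(1+O(\gamma))N'.$$
These are the required bounds for the rounded means, with $N'$ in place of $N$.

*Case 2: $X_4>\ell^2k$.* Thin $\pi$ so that $X_4=\ell^2k$. By (9), the thinned rule has $X_3\le2M+O(\ell^{-5}k)\le3M$.

Now extend it. When it stops at $\tau$, draw $U$ uniformly from $(0,1)$ and continue until time $\min\{\rho,\lfloor\tau/U\rfloor,\lfloor d^*\rfloor\}$. Reject exactly when the stream has crossed. Averaged over $U$, the new length is at most $\tau(1+\log d^*)\le2\ell\tau$. So the expected total number of observations is at most $6\ell N'$.

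If $\bar\theta_i^2d\ge1$, then stream $i$ is substantial and $c(\bar\theta_i)\le d^*$. Given its path, the event $\tau/U\ge c(\bar\theta_i)$ has probability $\min\{1,\tau/c(\bar\theta_i)\}\ge x_{i4}$. By Lemma 1(a), the extended rule rejects at least $\ell^2k-1$ substantial streams in expectation, and at most one negligible stream. Thinning by $1/(6\ell)$ gives the same three bounds as in Case 1, for a rule of depth $d^*$.

**Step 6: conclusion.** By (6), Lemma 1(b) applies at depth $d^*$. It replaces each $\bar\theta_i$ by $\theta_i$ at a relative cost $O(\gamma)$. This proves the theorem if $N'=N$.

If $N'=\gamma k>N$, the rule samples only $O(\gamma k)$ streams in expectation. Replace it by the rule that takes no observations and rejects with probability $\mathbb P(\tau=0,\delta=1)$. This lowers $R_G$ by $O(\gamma k)$, does not raise $R_{G^c}$, and has $T=0$. $\square$

## Appendix C. Proofs for Section 5

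**Proof of Proposition 1.** We have $\mathbb E\sum_in_i\le(P/4\ell)(1+\log_2\bar n)\le P/2$. By (5), the pilot aborts with probability at most $e^{-10\ell}$. Condition on the full pilot paths, and suppose each lies in its set $W_{\theta_i}$. This fails with probability at most $e^{-10\ell}$.

*Accuracy.* If $\hat\theta_i\ne0$, the error $5\sqrt{\ell/\sigma_i}$ of the sample mean is at most $\ell^{-3}/4$ times its absolute value. After rounding, $|\theta_i-\hat\theta_i|\le\ell^{-3}|\hat\theta_i|$, and in particular $\theta_i\ne0$. If $\hat\theta_i=0$, then
$$|\theta_i|\le21\ell^{7/2}/\sqrt{\bar n}\le\ell^{10}/\sqrt P=\ell^{-3}(P/\ell^{26})^{-1/2}.$$
This proves the inclusions. It also shows that Lemma 1(b) applies to each pair $(\hat\theta_i,\theta_i)$.

*Cells.* Group the streams into cells by the value of $(\sigma_i,\hat\theta_i)$. Suppose $\hat\theta_i\ne0$. Then $\sigma_i>1$, because $|\theta_i|\le1$. The threshold was reached at time $\sigma_i$ but not at $\sigma_i/2$, so $\sigma_i\hat\theta_i^2$ is within constant factors of $\ell^7$. Each $\sigma_i$ therefore allows $O(\ell^3)$ values of $\hat\theta_i$, and there are $O(\ell^4)$ cells.

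Consider a cell with value $(\sigma,\mu)$ and $n$ members. Its total weight is a $\mathrm{Binomial}(n,p(\sigma))$ variable divided by $p(\sigma)$. This equals $n$ if $p(\sigma)=1$. Otherwise $1/p(\sigma)=4\ell m\sigma/P$. By (5) and a union bound, except with probability $e^{-9\ell}$, every cell's weight differs from its size by at most
$$\gamma n+O(\ell^4m\sigma/P).$$

For the cell $(\bar n,0)$ this is (1). Neither (1) nor the second inclusion used $|\theta_i|\le1$.

For any rule of depth $P/\ell^{26}$ and any cell, Lemma 1(c) gives
$$\sigma t_\mu\le\bar n\,\big(O(\ell)t_0+e^{-10\ell}\big),\qquad\sigma r_\mu\le3\bar n\,r_0+O(\ell^7)\,t_0 .$$
Multiply by $O(\ell^4m/P)$, sum over the $O(\ell^4)$ cells, and use $\bar n\le P/\ell^{12}$. This gives (2) and (3) with $\hat\theta_i$ in place of $\theta_i$. Lemma 1(b) completes the proof. $\square$

**Proof of Theorem 2.** Condition on the pilot, on the event of Proposition 1. The pilot's output takes countably many values, so the choice of $\pi$ raises no measurability issue. All null streams lie in $A^c$.

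*The case $\hat m\le m/(2\ell)$.* By (1), $|A^c|\le3m/(4\ell)$. Displaying all streams therefore has FDP at most $3/(4\ell)\le\alpha-1/(4\ell)$, and it finds every effect.

From now on assume $\hat m>m/(2\ell)$. Then (1) gives $|A^c|=(1+O(\gamma))\hat m$.

*Validity.* The number of nulls in $D$ is binomial, with mean at most $|A^c|r_0(\pi)$. By (5), it is at most $(1+O(\gamma))\hat m r_0(\pi)+O(\ell^3)$. If $D$ is displayed, its FDP is therefore at most $\alpha-1/(3\ell)+O(\gamma)\le\alpha-1/(4\ell)$. This proves part 1.

*Accuracy of the estimates.* Streams in $A^c$ have $|\theta_i|\le\ell^{10}/\sqrt P=\ell^{11}/\sqrt N$. So they are negligible, and by Lemma 1(b) their values of $t$ and $r$ are those of a null stream, up to the errors stated there. Since $|A^c|\ge m/(3\ell)$, every rule of depth $N/\ell^{28}$ satisfies $mt_0=O(\ell T+1)$. Thus (2) and (3) become
$$\hat T=(1+O(\gamma))T+O(1),\qquad \hat R=(1+O(\gamma))R_A+O(\ell^{-3}\hat m r_0+\ell^{18}),\tag{10}$$
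where the second estimate holds whenever $T=O(N)$.

*The oracle's rule is feasible.* The oracle's numbers of substantial and negligible discoveries take at most $(m+1)^2$ pairs of values. So some pair $(k,f)$ occurs with probability at least $e^{-4\ell}$ and satisfies
$$k\ge K,\qquad f\le(\alpha-1/\ell)(k+f).$$
In particular $f\le k$. Let $\pi^\circ$ be the rule given by Theorem 1. From $G\subset A$, Lemma 1(b) and (10),
$$\hat m\,r_0(\pi^\circ)\le f+O(\gamma)k,\qquad\hat R(\pi^\circ)\ge(1-O(\gamma))k,\qquad\hat T(\pi^\circ)\le(1+O(\gamma))N.$$
So $\pi^\circ$ satisfies both constraints in step 2 of the procedure.

*The chosen rule performs well.* It follows that the chosen rule $\pi$ has $\hat R\ge(1-O(\gamma))k$. Feasibility and $\alpha\le1/2$ give $\hat m r_0\le\hat R$. By (10), $R_A=(1+O(\gamma))\hat R$ and $T\le(1+1/(3\ell))N$.

Apply (5) to the number of observations, with $h=N/\ell^{28}$, and to the numbers of rejections in $A$ and in $A^c$. The budget is respected, and
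$$|D\cap A|\ge(1-O(\gamma))\hat R,\qquad|D|\ge(1-O(\gamma))(\hat R+\hat m r_0).$$
The second bound and feasibility show that $D$ passes both checks in step 3. The first shows that $D$ contains at least $(1-1/\ell)K$ true discoveries. The failure probabilities sum to less than $e^{-4\ell}$. $\square$

## Appendix D. Proof of Theorem 3

Take $\ell_*\ge H^{H+1}$. Write $\kappa(\pi)=mt_0(\pi)$ for the cost of a rule when all streams are null.

**Validity.** A given null stream crosses in epoch $j$ with probability at most $e^{-20\ell_j}$. Part 1 follows from $\sum_jme^{-20\ell_j}\le e^{-\ell_*}$.

**The passes are well defined.** By Lemma 1(c) and $r_0\le t_0$, the ratio $\hat R(\tau)/\kappa(\tau)$ is bounded over stopping times with $\kappa(\tau)>0$. So $\tau_s=0$ at high prices.

Let $\tau$ and $\tau'$ solve (4) at prices $c>c'$. Both $\hat R$ and $\kappa$ satisfy
$$F(\tau\vee\tau')+F(\tau\wedge\tau')=F(\tau)+F(\tau').$$
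Put $b=\kappa(\tau)-\kappa(\tau\wedge\tau')\ge0$. Comparing $\tau$ with $\tau\wedge\tau'$, and $\tau'$ with $\tau\vee\tau'$, gives
$$cb\le\hat R(\tau)-\hat R(\tau\wedge\tau')\le c'b.$$
Hence $b=0$, and $\tau\le\tau'$ almost surely under the null. The horizon is finite, so this holds under every mean.

**Every point of the schedule is nearly optimal.** Let $\pi_{s,v}$ be the rule that uses $\tau_s$ if the stream's mark is at most $v$, and $\tau_{s-1}$ otherwise. When pass $s$ reaches mark $v$, the thread has applied exactly this rule to its group. The cost $\kappa(\pi_{s,v})$ is continuous and nondecreasing along the schedule.

Let $\pi^*$ be any possibly randomized rule of depth $P/\ell^{26}$ that rejects exactly on crossing. Optimality in (4) shows that both $\tau=\tau_s$ and $\tau=\tau_{s-1}$ satisfy
$$\hat R(\tau)-c_s\kappa(\tau)\ge\max\{0,\ \hat R(\pi^*)-(1+1/H)c_s\kappa(\pi^*)\}.$$
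By averaging, so does $\pi_{s,v}$. Therefore
$$\kappa(\pi^*)\le\kappa(\pi_{s,v})\quad\Longrightarrow\quad\hat R(\pi^*)\le(1+1/H)\,\hat R(\pi_{s,v}).\tag{11}$$
The last price is below $2e^{-\ell}$. So the final rule of the schedule has $\hat R\ge\hat R(\pi^*)-2$ whenever $\kappa(\pi^*)\le e^\ell$.

**The relevant epochs.** Fix $N$ as in part 2, and let $u=\lfloor N/H\rfloor$ be the number of completed rounds. Exactly $H-1$ epochs $j$ satisfy $H^{j+1}\le u<H^{j+H}$, and they belong to different threads. Fix one of them and write $\ell=\ell_j$. Then
$$\ell(N)\le\ell\le2\ell(N),\qquad N/\ell\le P\le N,\qquad\min\{N,K(N)\}\ge\ell^{32},\qquad m_1\le8m/\ell^3.$$
By round $u$, this epoch has had at least $u-2H^j\ge(1-2/H)u$ observations available for its passes. Condition on its pilot, on the event of Proposition 1.

**A comparison rule.** As in Appendix C, some pair $(k,f)$ with $k\ge K(N)$ and $f\le k$ is achieved by the oracle with probability at least $e^{-4\ell}$. Apply Theorem 1 with $\Delta=0$. All but $O(m/\ell^3)$ streams are null, so the resulting rule $\pi^\circ$ has
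$$R_G(\pi^\circ)\ge(1-O(\gamma))k,\qquad mr_0(\pi^\circ)=O(k),\qquad\kappa(\pi^\circ)\le(1+O(\gamma))N.$$

Put $d'=N/(\ell k)$, and modify $\pi^\circ$ as follows. If it rejects before time $\rho\wedge\lfloor d'\rfloor$, continue until that time. In all cases, reject exactly when the stream has crossed. This raises $\kappa$ by $O(kd')=O(N/\ell)$, and the depth remains at most $N/\ell^{28}\le P/\ell^{26}$.

Call a nonzero effect *strong* if $c(\theta_i)\le d'$. By Lemma 1(a), the modification lowers the rejection probability of a strong effect by at most $e^{-11\ell}$. Strong effects lie in $A$, since they satisfy $\theta_i^2\ge225\ell^2k/N>\ell^{20}/P$.

The other nonzero effects satisfy $\theta_i^2\le226\ell^2k/N$. By Lemma 1(c), their total contribution to $R_G(\pi^\circ)$ is at most
$$m_1\big(3r_0(\pi^\circ)+452\ell^2(k/N)\,t_0(\pi^\circ)\big)=O(k/\ell).$$
Thinning the modified rule by $1-5/H$ therefore gives a rule $\pi^*$ with
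$$\kappa(\pi^*)\le(1-4/H)N,\qquad R_A(\pi^*)\ge(1-O(1/H))k.$$

**Conclusion.** Let $\pi$ be the first point of the schedule at which $\kappa=(1-4/H)N$, or the end of the schedule if there is no such point. Rules that reject only on crossing have $mr_0\le1$. So for both $\pi$ and $\pi^*$, (3) gives $\hat R=(1+O(\gamma))R_A+O(\ell^{16})$. Together with (11) and the sentence after it, this yields
$$R_A(\pi)\ge(1-O(1/H))k.$$
Lemma 1(c) and the bound on $m_1$ give $T(\pi)\le(1+O(\gamma))\kappa(\pi)+O(1)$.

Group memberships, marks and fresh observations are independent across streams, and independent of the pilot. Hence (5) applies with means $T(\pi)/H$ and $R_A(\pi)/H$. It shows that the thread reaches $\pi$ within $(1-2/H)u$ observations. It also shows that at least $(1-O(1/H))k/H$ streams of its group have crossed by then.

Summing over the $H-1$ disjoint groups gives
$$|D_N|\ge(1-O(1/H))K(N)\ge(1-\varepsilon)K(N),$$
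except with probability $e^{-4\ell(N)}$. Finally, $\sum_Ne^{-4\ell(N)}\le e^{-\ell_*}$, so the bound holds for all the stated $N$ at once. $\square$
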